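\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}

\title{A Short Proof of Front Propagation for a Nonlocal KPP Equation with an Almost Periodic Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B40, 35B27, 35K57, 35R09}
\keywords{Nonlocal KPP equation, almost periodicity, homogenization}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Y.~Zhang's theorem that a Hamilton--Jacobi variational inequality governs the large-scale behavior of a nonlocal KPP equation in an almost periodic medium. The cell problem and the perturbed test function method are replaced by one application of Jensen's inequality, which shows that a wide Gaussian can be transported through the medium. We also show that convergence to $1$ requires a hypothesis on the reaction away from $u=0$. This hypothesis is missing from the original list of assumptions, but holds whenever the reaction is almost periodic in space.
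\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the propagation, over long times and distances, of solutions of
\begin{equation}\label{eq}
u_t=\D u+f(x,u),\qquad \D u(x):=\int J(y)[u(x-y)-u(x)]\,dy,
\end{equation}
in $\R^n$, with an even, compactly supported kernel $J\ge0$ and a KPP reaction $f$. Let $U^\eps$ solve \eqref{eq} with datum $u_0(\eps\,\cdot)$, and put $u^\eps(x,t):=U^\eps(x/\eps,t/\eps)$. Then
\begin{equation}\label{scaled}
u^\eps_t=\frac1\eps\int J(y)[u^\eps(x-\eps y,t)-u^\eps(x,t)]\,dy+\frac1\eps f\Big(\frac x\eps,u^\eps\Big),\qquad u^\eps(\cdot,0)=u_0 .
\end{equation}
For almost periodic media, the main theorem of Zhang \cite{Z} says that $u^\eps$ tends to $0$ where $\phi<0$ and to $1$ in the interior of $\{\phi=0\}$. Here $\phi$ solves
\begin{equation}\label{vi}
\begin{cases}
\max(\phi_t+\Hb(D\phi),\phi)=0&\text{in }\R^n\times(0,\infty),\\
\phi=0&\text{on }G_0\times\{0\},\\
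\phi=-\infty&\text{on }(\R^n\setminus G_0)\times\{0\},
\end{cases}
\end{equation}
$G_0$ is the support of $u_0$, and $\Hb$ is an effective Hamiltonian. We give a simpler proof, in every dimension and with the same $\Hb$.

The statement needs one correction. The introduction of \cite{Z} takes $f$ to be almost periodic in $x$, but the numbered assumptions there require this only of $f_u(\cdot,0)$. Under those assumptions alone, convergence to $1$ is false (Example \ref{example}). We prove all the other assertions under exactly those assumptions. We prove convergence to $1$ under the additional condition \eqref{pos}, which covers both almost periodic and uniformly positive reactions.

For local diffusion, limits of this kind were obtained probabilistically by G\"artner and Freidlin \cite{GF,F}, and with viscosity solutions by Evans and Souganidis \cite{ES} and Majda and Souganidis \cite{MS}. Perthame and Souganidis \cite{PS} treated a jump model. Spreading speeds for \eqref{eq} were found by Shen and Zhang \cite{SZ} in periodic media. Liang and Zhou \cite{LZ} found them in one-dimensional almost periodic media, using generalized principal eigenvalues and homogenization. In stationary ergodic media there are almost sure results of Zhang \cite{Z2} and Zlato\v s \cite{Zl}. The latter combines virtual linearity with the subadditive ergodic theorem, and its nonlocal version assumes a Harnack inequality.

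The proof in \cite{Z} solves a discounted cell problem, extracts approximate correctors in the manner of Ishii \cite{I}, and builds barriers for $\eps\log u^\eps$. It then applies the perturbed test function method, analyzes the initial layer, and invokes the comparison theory of \cite{CLS}. We need none of these steps. We define $\Hb$ as a growth rate of the linearized equation, so that the upper bound for $u^\eps$ is immediate. Almost periodicity makes this rate uniform in space (Lemma \ref{ap}). Jensen's inequality converts the uniformity into a lower bound for the solution starting from a Gaussian (Proposition \ref{gauss}), and this bound can be iterated.

Several ingredients are borrowed. The Feynman--Kac approach to KPP fronts goes back to \cite{GF,F}, and the change of measure is Cram\'er's (see \cite{DZ}). Iterating a time-$T$ map on a small profile is Weinberger's method \cite{W}. Moving Gaussian subsolutions were used for translation-invariant nonlocal equations by Finkelshtein and Tkachov \cite{FT}. Growth rates of almost periodic nonlocal operators were studied by Onyido and Shen \cite{OS}, and formulas of Hopf--Lax type for \eqref{vi} are classical \cite{F,ES,MS}. Our contribution is the combination in Lemma \ref{ap} and Proposition \ref{gauss}, which handles all slopes $p$ at once. No theorem from the works above is used in the proofs.

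Section \ref{s2} lists the hypotheses, and Section \ref{s3} states the theorem and explains the idea. Section \ref{s4} proves that $\eps\log u^\eps\to\phi$. Section \ref{s5} deduces the theorem and gives the counterexample.

\section{Assumptions}\label{s2}

Conditions \eqref{reg}--\eqref{alm} are those of \cite{Z}. The reaction $f$ is smooth, and
\begin{gather}
\text{its first and second derivatives are bounded on $\R^n\times[-N,N]$ for each $N$},\label{reg}\\
f(x,u)>0\ \text{ for }u\in(0,1),\qquad f(x,u)<0\ \text{ for }u\notin[0,1],\label{sign}\\
c(x):=f_u(x,0)=\sup_{u>0}f(x,u)/u\ge\kappa>0.\label{kpp}
\end{gather}
The kernel and the initial datum satisfy
\begin{gather}
J\in C_c(\R^n),\quad J\ge0,\quad J(-y)=J(y),\quad J(0)>0,\label{ker}\\
u_0\in C(\R^n),\quad 0\le u_0\le1,\quad G_0:=\overline{\{u_0>0\}}\text{ is compact}.\label{init}
\end{gather}
We write $\bar J:=\int J$ and exclude the trivial case $u_0\equiv0$. Almost periodicity means that
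\begin{equation}\label{alm}
\text{the translates of $c$ form a relatively compact set in the uniform norm}.
\end{equation}
Let $K$ bound the first and second derivatives of $f$ on $\R^n\times[0,1]$. Then $\kappa\le c\le K$, the function $c$ is $K$-Lipschitz, and
\begin{equation}\label{taylor}
c(x)-Ku\le f(x,u)/u\le c(x)\qquad\text{for }0<u\le1.
\end{equation}

For convergence to $1$, and nowhere else, we assume that
\begin{equation}\label{pos}
\text{for each $\mu\in(0,1)$ there is $R>0$ with}\quad \inf_{x\in\R^n}\int_{B(x,R)}f(y,\mu)\,dy>0.
\end{equation}
This is clear if $\inf_xf(x,\mu)>0$ for each $\mu\in(0,1)$. It also holds if each $q=f(\cdot,\mu)$ is almost periodic. Indeed, there are then finitely many $z_i$ such that every $q(\cdot-x)$ is uniformly within $q(0)/2$ of some $q(\cdot+z_i)$. Evaluating at $x$ gives $q(x+z_i)\ge q(0)/2$, and \eqref{pos} follows because $q$ is positive and Lipschitz.

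A \emph{solution of} \eqref{vi} is a continuous function $\phi\le0$ on $\R^n\times(0,\infty)$ with the following properties. In the viscosity sense, $\phi_t+\Hb(D\phi)\le0$ everywhere and $\phi_t+\Hb(D\phi)\ge0$ in $\{\phi<0\}$. As $(x',t)\to(x,0)$, $\phi(x',t)$ tends to $0$ if $x\in\operatorname{int}G_0$ and to $-\infty$ if $x\notin G_0$. No limit is prescribed on $\partial G_0$, where the data jump.

\section{Main Result, Heuristic Derivation}\label{s3}

\begin{theorem}\label{main}
Assume \eqref{reg}--\eqref{alm}. There is a continuous concave function $\Hb:\R^n\to\R$, depending only on $J$ and $c$, such that \eqref{vi} has a unique solution $\phi$ and, as $\eps\to0$:
\begin{enumerate}
\item[(i)] $u^\eps\to0$ locally uniformly in $\{\phi<0\}$;
\item[(ii)] $\liminf_{\eps\to0}\min_Qu^\eps>0$ for every compact $Q\subset\operatorname{int}\{\phi=0\}$;
\item[(iii)] if \eqref{pos} holds, then $u^\eps\to1$ locally uniformly in $\operatorname{int}\{\phi=0\}$.
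\end{enumerate}
\end{theorem}

Here is the idea, which the next section makes rigorous. Under the linearized equation $u_t=\D u+cu$, the function $e^{p\cdot x}$ grows at some rate $-\Hb(p)$. An observer moving with velocity $v$ sees the rate $p\cdot v-\Hb(p)$, which is at least $-L(v)$, where
\begin{equation}\label{L}
L(v):=\max_{p\in\R^n}\big(\Hb(p)-p\cdot v\big).
\end{equation}
If $L(v)<0$, this observer sees \emph{every} exponential grow. A wide Gaussian looks like an exponential near each point, so the observer should see it grow too. A small multiple of it can then travel forever beneath the nonlinear solution. If $L(v)>0$, the observer sees some exponential decay, and this gives an upper barrier. These considerations suggest that
\begin{equation}\label{formula}
\phi(x,t)=\min\big(\Phi(x,t),0\big),\qquad \Phi(x,t):=-t\min_{y\in G_0}L\Big(\frac{x-y}t\Big).
\end{equation}

\section{Proof of Homogenization}\label{s4}

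Throughout this section we assume \eqref{reg}--\eqref{alm}. The Hamiltonian is defined in \eqref{H} below, and $L$, $\Phi$, $\phi$ are defined by \eqref{L} and \eqref{formula}.

\begin{theorem}\label{hom}
As $\eps\to0$, $\eps\log u^\eps\to\phi$ locally uniformly in $\R^n\times(0,\infty)$.
\end{theorem}

That $\phi$ is the unique solution of \eqref{vi} is checked separately, in Proposition \ref{unique}.

We first recall the Feynman--Kac formula. Let $X$ be the random walk that starts at $0$ and jumps at rate $\bar J$, with jump density $J/\bar J$. The law of $X_t$ is $e^{-\bar Jt}\sum_{k\ge0}t^kJ^{*k}/k!$. Hence $X_t$ has all exponential moments, and
\[
\E e^{p\cdot X_t}=e^{t\Gamma(p)},\qquad\Gamma(p):=\int J(y)(\cosh(p\cdot y)-1)\,dy.
\]
Since $J(0)>0$, a high convolution power of $J$ is positive on any given closed ball. So for each $R$ there is $\gamma_R>0$ with
\begin{equation}\label{spread}
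\mathbb P(X_t\in A)\ge\gamma_R|A|\qquad\text{for Borel sets }A\subset B(0,R)\text{ and }\tfrac12\le t\le1.
\end{equation}
If $h$, $b$, $q$ are bounded and continuous and $h_t=\D h+b(x,t)h+q(x)$, then
\begin{equation}\label{fk}
h(x,t)=\E\Big[Z_t\,h(x+X_t,0)+\int_0^tZ_s\,q(x+X_s)\,ds\Big],\qquad Z_s:=e^{\int_0^sb(x+X_r,t-r)\,dr}.
\end{equation}
(Conditioning on the first jump shows that both sides solve the same Volterra equation, whose solution is unique by Gronwall's lemma.)

Equation \eqref{eq} is an ODE in $C_b(\R^n)$ with a locally Lipschitz right side. The difference of two solutions satisfies the linear equation above, with $q=0$ and with $b$ a difference quotient of $f$. By \eqref{fk}, solutions stay ordered. In particular, data with values in $[0,1]$ give global solutions with values in $[0,1]$, and we consider only these. Put
\[
P_tg(x):=\E\big[e^{\int_0^tc(x+X_s)\,ds}g(x+X_t)\big].
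\]
For solutions $U,V$ of \eqref{eq} and constants $s,\eta\ge0$ we have
\begin{gather}
U(\cdot,t)\le P_tU(\cdot,0),\label{a}\\
U(\cdot,0)\ge V(\cdot,0)-\eta\quad\Longrightarrow\quad U(\cdot,t)\ge V(\cdot,t)-\eta e^{Kt},\label{b}\\
U(\cdot,t+s)\ge e^{-\bar Js}U(\cdot,t).\label{c}
\end{gather}
The first two follow from \eqref{fk}, with $b\le c$ and $|b|\le K$ respectively. The third follows from $U_t\ge-\bar JU$.

We now define the effective Hamiltonian. Set
\[
m_t(x,p):=\E\big[e^{\int_0^tc(x+X_s)\,ds+p\cdot X_t}\big],\qquad M_t(p):=\sup_xm_t(x,p),
\]
so that $P_t$ maps $e^{p\cdot x}$ to $e^{p\cdot x}m_t(x,p)$. The Markov property gives
\begin{equation}\label{markov}
m_{s+t}(x,p)=\E\big[e^{\int_0^sc(x+X_r)\,dr+p\cdot X_s}\,m_t(x+X_s,p)\big].
\end{equation}
Thus $\log M_t(p)$ is subadditive in $t$, and it lies between $t(\kappa+\Gamma(p))$ and $t(K+\Gamma(p))$. By Fekete's lemma we may define
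\begin{equation}\label{H}
-\Hb(p):=\lim_{t\to\infty}\frac{\log M_t(p)}t=\inf_{t>0}\frac{\log M_t(p)}t\in[\kappa+\Gamma(p),K+\Gamma(p)].
\end{equation}
By H\"older's inequality $\Hb$ is concave, hence continuous. Also $\Hb\le-\kappa$, and $\Hb(p)/|p|\to-\infty$ as $|p|\to\infty$. By Legendre duality, $L$ is finite, convex, continuous and superlinear, and
\begin{equation}\label{dual}
L(0)\le-\kappa,\qquad \Hb(p)=\min_v\big(L(v)+p\cdot v\big).
\end{equation}

The next lemma is the only place where \eqref{alm} is used.

\begin{lemma}\label{ap}
For each $\delta>0$ there is $C>0$ such that, for all $t\ge0$ and $x,p\in\R^n$,
\[
\log m_{t+1}(x,p)\ge-t(\Hb(p)+\delta)-C(1+|p|).
\]
\end{lemma}

\begin{proof}
The definition of $m_t$ gives
\begin{equation}\label{shift}
|\log m_t(x,p)-\log m_t(x',p)|\le t\,\|c(\cdot+x)-c(\cdot+x')\|_\infty .
\end{equation}
Choose finitely many $z_i$ such that each translate of $c$ is within $\delta/2$ of some $c(\cdot+z_i)$. Choose $R$ so that $B(0,R)$ contains the balls $B_i:=B(z_i,\delta/(2K))$. Given $x$ and $x'$, pick $i$ with $\|c(\cdot+z_i)-c(\cdot+x'-x)\|_\infty\le\delta/2$. Then $\|c(\cdot+x+y)-c(\cdot+x')\|_\infty\le\delta$ for all $y\in B_i$. Take $s=1$ in \eqref{markov} and keep only the event $X_1\in B_i$. By \eqref{spread} and \eqref{shift},
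\[
m_{t+1}(x,p)\ge\gamma_R|B_i|\,e^{-R|p|}e^{-\delta t}\,m_t(x',p).
\]
The volume $|B_i|$ does not depend on $i$. Take the supremum over $x'$ and use $M_t(p)\ge e^{-t\Hb(p)}$.
\end{proof}

\begin{remark}
Our $\Hb$ is the Hamiltonian of \cite{Z}, although the proofs do not use this. Let $\nu>0$, $\lambda=\Hb(p)\pm\nu$ and $w=\int_0^Te^{\lambda t}m_t(\cdot,p)\,dt$. The linear equation for $e^{p\cdot x}m_t(x,p)$ gives
\[
\bar J-\int J(y)e^{-p\cdot y}\frac{w(x-y)}{w(x)}\,dy-c(x)=\lambda-\frac{e^{\lambda T}m_T(x,p)-1}{w(x)}.
\]
For large $T$, the right side is at most $\lambda$ for the plus sign, by Lemma \ref{ap}, and at least $\lambda$ for the minus sign, by \eqref{H}. The functions $\log w$ are bounded, and Lipschitz by \eqref{shift}. They are therefore approximate correctors, and these characterize $\Hb(p)$ in \cite[Proposition 4.4]{Z}.
\end{remark}

We come to the main step.

\begin{proposition}\label{gauss}
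Let $v\in\R^n$, and let $\ell\ge0$ satisfy $\ell>L(v)$. There are $T,a>0$ and $\theta_0\in(0,1]$ such that, with $g(x):=e^{-a|x|^2}$, every solution $U$ of \eqref{eq} satisfies
\[
U(\cdot,0)\ge\theta g(\cdot-\xi)\quad\Longrightarrow\quad U(\cdot,T)\ge\theta e^{-\ell T}g(\cdot-\xi-Tv)
\]
for all $\xi\in\R^n$ and $0<\theta\le\theta_0$.
\end{proposition}

\begin{proof}
The function $\ell+p\cdot v-\Hb(p)$ is positive, continuous and superlinear in $p$. So it is at least $2\delta(1+|p|)$ for some $\delta>0$. Take $C$ from Lemma \ref{ap}, and fix $T$ with $(T-1)\delta\ge C+|v|+2$. For a given $x$, put
\[
Y:=X_T+Tv,\qquad Z:=e^{\int_0^Tc(x+X_s)\,ds},\qquad F(p):=\E[Ze^{p\cdot Y}]=e^{Tp\cdot v}m_T(x,p).
\]
Lemma \ref{ap} yields, for all $p$,
\begin{equation}\label{F}
\log F(p)\ge(T-1)\big(p\cdot v-\Hb(p)-\delta\big)-(C+|v|)(1+|p|)\ge2+2|p|-\ell T.
\end{equation}
Hence the smooth function $F$ has a minimum point, which we now call $p$. From $F(p)\le F(0)\le e^{KT}$ and \eqref{F} we get $|p|\le(K+\ell)T$.

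Let $\tilde\E$ denote expectation under the probability measure with density $Ze^{p\cdot Y}/F(p)$. Since $DF(p)=0$, we have $\tilde\E Y=0$. Moreover,
\[
\tilde\E|Y|^2\le e^{(K+\ell)T}\,\E\big[|Y|^2e^{(K+\ell)T|Y|}\big]=:\frac1a,
\]
and this number $a>0$ does not depend on $x$. Write $d:=x-\xi-Tv$. By Jensen's inequality and \eqref{F},
\begin{equation}\label{jensen}
P_T[g(\cdot-\xi)](x)=F(p)\,\tilde\E\,e^{-p\cdot Y-a|d+Y|^2}\ge F(p)\,e^{-a|d|^2-a\tilde\E|Y|^2}\ge e^{1-\ell T}g(d).
\end{equation}

The spare factor $e$ pays for the nonlinearity. Choose $\theta_0\in(0,1]$ with $KT\theta_0e^{KT}\le1$. By comparison we may assume that $U(\cdot,0)=\theta g(\cdot-\xi)$. Then $U\le\theta_0e^{KT}$ up to time $T$ by \eqref{a}, so $f(x,U)/U\ge c-1/T$ by \eqref{taylor}. Formula \eqref{fk} now gives $U(\cdot,T)\ge e^{-1}P_TU(\cdot,0)$, and \eqref{jensen} completes the proof.
\end{proof}

Below, $(x_\eps,t_\eps)\to(x,t)$ denotes an arbitrary convergent sequence of points, indexed by a sequence $\eps\to0$.

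\begin{lemma}\label{lower}
Let $u_0(y)>0$ and $t>0$, and let $\ell\ge0$ satisfy $\ell>L((x-y)/t)$. If $(x_\eps,t_\eps)\to(x,t)$, then
\[
\liminf_{\eps\to0}e^{\ell t_\eps/\eps}u^\eps(x_\eps,t_\eps)>0.
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{gauss} with $v=(x-y)/t$. Choose $r>0$ and $\theta\in(0,\theta_0]$ with $u_0\ge\theta$ on $B(y,2r)$. Put $k:=\lfloor t_\eps/(\eps T)\rfloor$ and $\xi:=x_\eps/\eps-kTv$, so that $\eps\xi\to y$. For small $\eps$ we have $U^\eps(\cdot,0)\ge\theta$ on $B(\xi,r/\eps)$, and therefore
\[
U^\eps(\cdot,0)\ge\theta g(\cdot-\xi)-e^{-ar^2/\eps^2}\quad\text{in }\R^n.
\]
Let $V$ solve \eqref{eq} with datum $\theta g(\cdot-\xi)$. Because $\ell\ge0$, the amplitudes $\theta e^{-\ell jT}$ never exceed $\theta_0$. We can thus apply the proposition $k$ times, obtaining $V(x_\eps/\eps,kT)\ge\theta e^{-\ell kT}$. By \eqref{b} and \eqref{c},
\[
u^\eps(x_\eps,t_\eps)\ge e^{-\bar JT}\big(\theta e^{-\ell t_\eps/\eps}-e^{Kt_\eps/\eps-ar^2/\eps^2}\big).
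\]
The second term is negligible compared with the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
Let $(x_\eps,t_\eps)\to(x,t)$ with $t>0$. As $\phi$ is continuous, it suffices to show that $\eps\log u^\eps(x_\eps,t_\eps)\to\phi(x,t)$. With $L^+:=\max(L,0)$, Lemma \ref{lower} gives
\[
\liminf_{\eps\to0}\eps\log u^\eps(x_\eps,t_\eps)\ge\sup_{u_0(y)>0}\Big[-tL^+\Big(\frac{x-y}t\Big)\Big]=\phi(x,t).
\]

For the upper bound, let $\beta>\Phi(x,t)$. By \eqref{L}, the open sets $\{y:\beta+p\cdot(y-x)+t\Hb(p)>0\}$, $p\in\R^n$, cover $G_0$. Finitely many of them suffice, say those with $p=p_1,\dots,p_N$. Since $u_0\le1$,
\[
u_0(y)\le\sum_{i=1}^Ne^{(\beta+p_i\cdot(y-x)+t\Hb(p_i))/\eps}\qquad\text{for all }y\in\R^n.
\]
By \eqref{a} and \eqref{H},
\[
u^\eps(x_\eps,t_\eps)\le\sum_{i=1}^Ne^{(\beta+p_i\cdot(x_\eps-x)+t\Hb(p_i))/\eps}M_{t_\eps/\eps}(p_i)=e^{(\beta+o(1))/\eps}.
\]
Together with $u^\eps\le1$, this gives $\limsup\eps\log u^\eps(x_\eps,t_\eps)\le\phi(x,t)$.
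\end{proof}

It remains to connect \eqref{formula} with \eqref{vi}. This is a standard Hopf--Lax argument that does not involve $u^\eps$. We include it because the initial data are infinite.

\begin{proposition}\label{unique}
The function $\phi$ in \eqref{formula} is the unique solution of \eqref{vi}.
\end{proposition}

\begin{proof}
\emph{Existence.} Since $L(0)<0$, $\phi$ vanishes on $G_0\times(0,\infty)$. Superlinearity of $L$ gives the limit $-\infty$ off $G_0$. Given $(x,t)$, take $y$ optimal in \eqref{formula} and put $v=(x-y)/t$. For $0<h<t$ and $w\in\R^n$,
\[
\phi(x,t)\le\phi(x-hv,t-h)-hL(v),\qquad \Phi(x,t)\ge\Phi(x-hw,t-h)-hL(w).
\]
The first inequality follows by using the same $y$ at the earlier point, together with $L^+\ge L$. The second follows from the convexity of $L$. If a $C^1$ function $\varphi$ touches $\phi$ from above at $(x,t)$, the first gives $\varphi_t+v\cdot D\varphi+L(v)\le0$. If $\varphi$ touches $\phi$ from below and $\phi(x,t)<0$, the second gives $\varphi_t+w\cdot D\varphi+L(w)\ge0$ for all $w$. By \eqref{dual}, these imply the required inequalities.

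\emph{Every solution $\psi$ satisfies $\psi\ge\phi$.} Fix $v$, a closed ball $\overline B(y,r)\subset\operatorname{int}G_0$, and $T,\delta>0$. On the tube $\{|x-y-tv|<r,\ 0<t<T\}$ define
\[
\varphi:=-tL^+(v)-\frac\delta{r^2-|x-y-tv|^2}-\frac\delta{T-t}.
\]
Then $\varphi<0$, and $\varphi_t+\Hb(D\varphi)\le\varphi_t+v\cdot D\varphi+L(v)<0$. The difference $\psi-\varphi$ is positive near the boundary of the tube. It cannot have a negative interior minimum, since $\psi<0$ at such a point and $\psi$ is a supersolution there. Hence $\psi\ge\varphi$, and letting $\delta\to0$ gives $\psi(y+tv,t)\ge-tL^+(v)$. As $\operatorname{int}G_0$ is dense in $G_0$, we get $\psi\ge\phi$.

\emph{Every solution $\psi$ satisfies $\psi\le\phi$.} For $\delta>0$ let $L_\delta(v):=\max_p(\Hb(p)-\delta|p|^2-p\cdot v)$. The maximizer $p(v)$ is unique, so $L_\delta$ is $C^1$ with $DL_\delta(v)=-p(v)$. Also $L_\delta(v)\ge|v|-C_\delta$, and $L_\delta\uparrow L$ locally uniformly as $\delta\downarrow0$. Fix $(x_0,t_0)$ and $T>t_0$, and on $\R^n\times[0,T)$ define
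\[
\varphi:=(T-t)L_\delta\Big(\frac{x_0-x}{T-t}\Big)+\frac\delta{T-t}.
\]
Differentiation gives $\varphi_t+\Hb(D\varphi)=\delta|D\varphi|^2+\delta(T-t)^{-2}>0$, so $\psi-\varphi$ has no maximum with $t>0$. Since $\psi\le0$, this difference tends to $-\infty$ as $|x|\to\infty$ or $t\to T$. A maximizing sequence therefore accumulates at some $(y,0)$, and the initial condition forces $y\in G_0$. Thus
\[
\psi(x_0,t_0)\le(T-t_0)L_\delta(0)+\frac\delta{T-t_0}-T\min_{y\in G_0}L_\delta\Big(\frac{x_0-y}T\Big).
\]
Letting $\delta\to0$ and then $T\to t_0$ gives $\psi\le\Phi$, and hence $\psi\le\phi$.
\end{proof}

\section{Convergence of $u^\eps$}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{unique} and Theorem \ref{hom} give the assertion about \eqref{vi} and part (i). Let $\Omega:=\operatorname{int}\{\phi=0\}$, and consider the lower semicontinuous function
\[
u_*(x,t):=\liminf_{\eps\to0,\ (x',t')\to(x,t)}u^\eps(x',t').
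\]

If $(x,t)\in\Omega$, then $\phi(x,s)=0$ for some $s\in(0,t)$. So $L((x-y)/s)\le0$ for some $y\in G_0$. By convexity,
\[
L\Big(\frac{x-y}t\Big)\le\Big(1-\frac st\Big)L(0)<0.
\]
After a small change of $y$, we still have $L((x-y)/t)<0$ and also $u_0(y)>0$. Lemma \ref{lower} with $\ell=0$ gives $u_*(x,t)>0$. Hence $u_*$ has a positive minimum on each compact subset of $\Omega$, which proves (ii).

Now assume \eqref{pos}. Let $B$ be an open ball with closure in $\Omega$, and let $\mu:=\inf_Bu_*>0$. Suppose that $\mu<1$, and let $(x_\eps,t_\eps)\to(x,t)\in B$. Apply \eqref{fk} to $h=U^\eps-\mu$ on the time interval $[t_\eps/\eps-1,t_\eps/\eps]$, with $q=f(\cdot,\mu)\ge0$ and $|b|\le K$. This gives
\[
u^\eps(x_\eps,t_\eps)-\mu\ge e^{-K}\int_0^1\E f\Big(\frac{x_\eps}\eps+X_s,\mu\Big)\,ds-e^K\,\E\big(\mu-u^\eps(x_\eps+\eps X_1,t_\eps-\eps)\big)^+.
\]
The last term tends to $0$ by dominated convergence, since $u_*(x,t)\ge\mu$. By \eqref{spread} and \eqref{pos}, the first term on the right is at least a constant $\eta>0$ that does not depend on $\eps$ or on the points. Thus $u_*\ge\mu+\eta$ throughout $B$, contradicting the definition of $\mu$. Therefore $u_*=1$ in $\Omega$. Since $u^\eps\le1$, this proves (iii).
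\end{proof}

Finally, we show that \eqref{pos} cannot simply be dropped. The corresponding step in \cite[Section 5]{Z} bounds $f(z,u)$ from below for $z$ in a compact set, whereas $z=x/\eps$ is unbounded as $\eps\to0$.

\begin{example}\label{example}
Take any kernel satisfying \eqref{ker}, any datum satisfying \eqref{init} with $u_0\le\frac12$ and $u_0(e_1)>0$, and
\[
f(x,u):=u(1-u)\big[(1-2u)^2+u^2e^{-|x|^2}\big].
\]
Then \eqref{reg} and \eqref{sign} hold, and $c\equiv1$, so \eqref{alm} holds. Condition \eqref{kpp} holds because the bracket is at most $1+u$ for $u\in[0,1]$.

Apply \eqref{fk} to $h=U^\eps-\frac12$, with $h(\cdot,0)\le0$ and $q(x)=f(x,\frac12)\le e^{-x_1}$. With $\sigma:=K+\Gamma(e_1)$, we obtain
\[
u^\eps(x,t)\le\frac12+\frac t\eps\,e^{(\sigma t-x_1)/\eps}.
\]
The nonempty open set $O:=\{(x,t):u_0(x)>0,\ 0<\sigma t<x_1\}$ lies in $\Omega$. By this bound and Theorem \ref{main}(ii),
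\[
0<\liminf_{\eps\to0}u^\eps\le\limsup_{\eps\to0}u^\eps\le\tfrac12\qquad\text{at every point of }O.
\]
So $u^\eps$ tends neither to $0$ nor to $1$ there. No other choice of Hamiltonian can restore the conclusion: for any function $\phi\le0$, the open set $O$ meets $\{\phi<0\}\cup\operatorname{int}\{\phi=0\}$.
\end{example}

\end{document}
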